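\documentclass[10pt,onecolumn]{IEEEtran}
\usepackage{cite,amsmath,amssymb}

\newtheorem{theorem}{\textbf{Theorem}}
\newtheorem{lemma}[theorem]{\textbf{Lemma}}
\newtheorem{corollary}[theorem]{\textbf{Corollary}}
\newtheorem{definition}{\textbf{Definition}}
\newtheorem{remark}{\textbf{Remark}}
\newcommand{\mc}{\mathcal}
\newcommand{\W}{\mathsf{W}}
\newcommand{\E}{\mathbb{E}}

\begin{document}

\title{Cooperation and Concurrent Detection at Zero Rate:\\ An Elementary Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A binary hypothesis test is considered in which a sensor sends a message to two detectors and the first detector sends a message to the second, both from alphabets of fixed size. Escamilla, Wigger, and Zaidi determined the region of Type-II error exponents for this system, including the tradeoff that appears when the sensor has only one bit. Their converse relies on a three-terminal extension of a bound that Shalaby and Papamarcou derived from the blowing-up lemma. We give a short, self-contained proof of the entire characterization. Our converse rests on a single-letter inequality, obtained from Jensen's inequality and compactness, and on an induction over the blocklength. It uses no concentration inequality, hypercontractivity theorem, coupling, or typical set.
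\end{abstract}

\section{Introduction}\label{sec:intro}

Hypothesis testing under communication constraints was studied by Ahlswede and Csisz\'ar \cite{AC86} and by Han \cite{H87}. For one sensor and one detector, Han found the best Type-II error exponent attainable with a one-bit message. Shalaby and Papamarcou \cite{SP92} showed that no zero-rate message does better when the alternative distribution is positive. Watanabe \cite{W18} later examined the same problem at finite blocklengths.

Escamilla, Wigger, and Zaidi extended the zero-rate problem to several detectors, first without cooperation \cite{EWZ18} and then with it \cite{EZW18,EWZ19}. The subject of this paper is their exact characterization of the exponents region for fixed communication alphabets \cite[Propositions~3--5 and Theorem~6]{EWZ19}. Its central case is Theorem~6. There, the detectors maximize their exponents under different hypotheses, the sensor can tell the hypotheses apart, and a single bit must serve both detectors. We do not treat the positive-rate results of \cite{EWZ19}.

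The difficulty lies in the converse, which needs a lower bound on the probability of a product set whose factors are not too small. In \cite{EWZ19} this bound is invoked as an extension of \cite[Theorem~3]{SP92} to three terminals. We know of three earlier routes to bounds of this kind. The first is that of \cite{SP92}, and it remains in use \cite{BSW26}. One enlarges each factor by the blowing-up lemma \cite{AGK76,M86}, counts the typical sequences in the enlarged product, and then bounds the cost of undoing the enlargement. The second route, developed for converses by Liu, van Handel, and Verd\'u \cite{LHV18}, combines a change of measure with the reverse hypercontractivity theorem of Mossel, Oleszkiewicz, and Sen \cite{MOS13}. Sreekumar \emph{et al.} \cite{SHCB24} apply a quantum version of it to zero-rate testing against a product alternative. The third route goes through the reverse Brascamp--Lieb inequalities of Liu, Courtade, Cuff, and Verd\'u \cite{LCCV17} and of Yu \cite{Y21}. It expresses the best constants as entropic optimizations over couplings, which must then be analyzed in the zero-rate limit. A related inequality for product sets is due to Keevash and Long \cite[Section~7]{KL17}.

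Our proof is closest to the third route, since our single-letter inequality has the reverse Brascamp--Lieb form. The simplification comes from noticing that its best constant never has to be computed or estimated. For geometric means, the inequality is just Jensen's inequality, and its constant is already the desired exponent. By compactness, it survives with an arbitrarily small loss for power means of \emph{some} order $p>0$. The value of $p$ does not matter, because it affects the error probability only through a factor independent of the blocklength. The compactness argument is the one behind Dini's theorem, and the induction over the blocklength is the classical tensorization argument, see, e.g., \cite{B82,MOS13}. To our knowledge, they have not been combined in this way for zero-rate testing.

We also shorten the rest of the proof. The converse in \cite{EWZ19} builds blocklength-dependent coverings of two probability simplices, passes to a limit, and optimizes over partitions. We instead describe the region by a condition that is checked for one distribution at a time. A single argument then covers coherent and concurrent detection and all alphabet sizes. The coding scheme is that of \cite{H87,EWZ19}, written in a unified form.

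\subsection{Paper Organization}
We recall the model in Section~\ref{sec:model}. Section~\ref{sec:results} contains the bound for product sets, the coding scheme, and the exponents region, and Section~\ref{sec:conclusion} gives a summary. The converse and the analysis of the scheme are in Appendices~\ref{app:converse} and~\ref{app:ach}.

\subsection{Notation}
Alphabets are finite and logarithms are natural. We write $\mc P(\mc X)$ for the set of probability mass functions (pmfs) on $\mc X$, $\pi^{\otimes n}$ for the $n$-fold product of a pmf $\pi$, and $D(\cdot\|\cdot)$ for relative entropy. Distances between pmfs are in total variation. The type of $x^n$ is $\mathrm{tp}(x^n)$, and $\mc T^n(\pi)$ is the set of sequences whose type is within $\mu_n\triangleq n^{-1/3}$ of $\pi$. We identify $(\mc Z_1\times\cdots\times\mc Z_k)^n$ with $\mc Z_1^n\times\cdots\times\mc Z_k^n$.

\section{Formal Problem Statement}\label{sec:model}

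The model is that of \cite{EWZ19}. The Sensor, Detector~1, and Detector~2 observe $X^n$, $Y_1^n$, and $Y_2^n$, respectively. The triples $(X_t,Y_{1,t},Y_{2,t})$ are i.i.d., with pmf $P^{(0)}=P_{XY_1Y_2}$ if $\mc H=0$ and $P^{(1)}=\bar P_{XY_1Y_2}$ if $\mc H=1$. As in \cite[Section~III]{EWZ19}, we assume
\begin{equation}\label{eq:pos}
P_{XY_1}(x,y_1)>0\quad\text{and}\quad \bar P_{XY_1Y_2}(x,y_1,y_2)>0\qquad\text{for all }x,y_1,y_2.
\end{equation}
For fixed integers $\W_1,\W_2\ge2$, the messages and the binary decisions are
\begin{align}
M_1&=\phi_{1,n}(X^n)\in\{0,\ldots,\W_1-1\}, & \hat{\mc H}_1&=\psi_{1,n}(M_1,Y_1^n),\\
M_2&=\phi_{2,n}(M_1,Y_1^n)\in\{0,\ldots,\W_2-1\}, & \hat{\mc H}_2&=\psi_{2,n}(M_1,M_2,Y_2^n).
\end{align}
Detector~$i$ has null hypothesis $h_i$ and alternative $\bar h_i=1-h_i$, where $h_2=0$. Detection is \emph{coherent} if $h_1=0$ and \emph{concurrent} if $h_1=1$. The Type-I and Type-II error probabilities are
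\begin{equation}
\alpha_{i,n}\triangleq\Pr[\hat{\mc H}_i=\bar h_i\mid\mc H=h_i],\qquad
\beta_{i,n}\triangleq\Pr[\hat{\mc H}_i=h_i\mid\mc H=\bar h_i].
\end{equation}

\begin{definition}[Exponents Region]
A nonnegative pair $(\theta_1,\theta_2)$ is \emph{achievable} if some sequence of encoding and decision functions satisfies
\begin{equation}\label{eq:def}
\lim_{n\to\infty}\alpha_{i,n}=0\quad\text{and}\quad \theta_i\le\varliminf_{n\to\infty}-\frac1n\log\beta_{i,n},\qquad i\in\{1,2\}.
\end{equation}
The region $\mc E_0(\W_1,\W_2)$ is the closure of the set of achievable pairs.
\end{definition}

To treat both kinds of detection together, put
\begin{equation}
\pi_1\triangleq P^{(h_1)}_X,\quad \pi_2\triangleq P_X,\quad \nu\triangleq P^{(h_1)}_{Y_1},\quad
Q_1\triangleq P^{(\bar h_1)}_{XY_1},\quad Q_2\triangleq\bar P_{XY_1Y_2}.
\end{equation}
Both $Q_1$ and $Q_2$ are positive by \eqref{eq:pos}. For $\pi\in\mc P(\mc X)$, define
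\begin{align}
e_1(\pi)&\triangleq\min\big\{D(S_{XY_1}\|Q_1)\colon S_X=\pi,\ S_{Y_1}=\nu\big\},\label{eq:e1}\\
e_2(\pi)&\triangleq\min\big\{D(S_{XY_1Y_2}\|Q_2)\colon S_X=\pi,\ S_{Y_1}=P_{Y_1},\ S_{Y_2}=P_{Y_2}\big\}.\label{eq:e2}
\end{align}

\section{Results for Fixed Communication Alphabets}\label{sec:results}

\subsection{A Lower Bound for Product Sets}

The following lemma replaces \cite[Theorem~3]{SP92} and its three-terminal extension.

\begin{lemma}[Product Sets]\label{lem:product}
Let $Q$ and $S$ be pmfs on $\mc Z_1\times\cdots\times\mc Z_k$, with $Q$ positive, and let $S_1,\ldots,S_k$ be the marginals of $S$. For every $d>D(S\|Q)$ there is a $p>0$ such that, for all $n\ge 0$ and all sets $\mc A_j\subseteq\mc Z_j^n$,
\begin{equation}\label{eq:product}
Q^{\otimes n}(\mc A_1\times\cdots\times\mc A_k)\ \ge\ e^{-nd}\prod_{j=1}^k S_j^{\otimes n}(\mc A_j)^{1/p}.
\end{equation}
\end{lemma}

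\begin{IEEEproof}
\underline{\textit{One letter:}} For functions $f_j\colon\mc Z_j\to[0,\infty)$, write $F(z)\triangleq\prod_j f_j(z_j)$ and $\|f_j\|_p\triangleq(\E_{S_j}[f_j^p])^{1/p}$. We first find a $p>0$ such that
\begin{equation}\label{eq:one}
\E_Q[F]\ \ge\ e^{-d}\prod_{j=1}^k\|f_j\|_p\qquad\text{for all }f_1,\ldots,f_k.
\end{equation}
Both sides are homogeneous in each $f_j$, so it suffices to consider the compact set $\mc K$ of tuples with $\max f_j=1$ for every $j$.

Fix a tuple in $\mc K$. Then $\E_Q[F]>0$, because $F$ takes the value $1$ and $Q$ is positive. As $p\downarrow0$, power means decrease to geometric means, so $\prod_j\|f_j\|_p$ decreases to $G\triangleq\exp\E_S[\log F]$. (Here $G=0$ if $F$ has a zero on the support of $S$.) Jensen's inequality gives
\begin{equation}\label{eq:jensen}
\E_Q[F]\ \ge\ \E_S\Big[F\,\frac QS\Big]\ \ge\ e^{-D(S\|Q)}\,G.
\end{equation}
Hence $\E_Q[F]>e^{-d}G$, whether $G$ is zero or positive. Each tuple in $\mc K$ therefore satisfies \eqref{eq:one} strictly for some $p>0$.

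The subsets of $\mc K$ on which \eqref{eq:one} is strict are open in $\mc K$, they grow as $p$ decreases, and we have just shown that they cover $\mc K$. By compactness, one of them equals $\mc K$. This proves \eqref{eq:one}.

\underline{\textit{Induction:}} Keep this $p$. For $n=0$, both sides of \eqref{eq:product} are $0$ if some $\mc A_j$ is empty, and $1$ otherwise. For $n\ge1$, let
\begin{equation}
\mc A_j(z_j)\triangleq\{u\in\mc Z_j^{n-1}\colon(z_j,u)\in\mc A_j\},\qquad
f_j(z_j)\triangleq S_j^{\otimes(n-1)}\big(\mc A_j(z_j)\big)^{1/p}.
\end{equation}
Condition on the first letter, and apply the induction hypothesis and then \eqref{eq:one}:
\begin{equation}
Q^{\otimes n}\Big(\prod_j\mc A_j\Big)=\sum_z Q(z)\,Q^{\otimes(n-1)}\Big(\prod_j\mc A_j(z_j)\Big)
\ \ge\ e^{-(n-1)d}\,\E_Q[F]\ \ge\ e^{-nd}\prod_j\|f_j\|_p.
\end{equation}
Since $\|f_j\|_p=S_j^{\otimes n}(\mc A_j)^{1/p}$, this is \eqref{eq:product}.
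\end{IEEEproof}

\subsection{Coherent and Concurrent Detection}\label{sec:scheme}

The coding scheme is specified by a labeling $\ell\colon\mc P(\mc X)\to\{0,\ldots,\W_1-1\}$.

\underline{\textit{Sensor:}} It sets $\hat\pi=\pi_i$ if $x^n\in\mc T^n(\pi_i)$ for some $i\in\{1,2\}$, taking the smaller $i$ in case of a tie. Otherwise it sets $\hat\pi=\mathrm{tp}(x^n)$. It sends $M_1=\ell(\hat\pi)$.

\underline{\textit{Detector 1:}} It declares $h_1$ if and only if $M_1=\ell(\pi_1)$ and $y_1^n\in\mc T^n(\nu)$. It sends $M_2=0$ if $y_1^n\in\mc T^n(P_{Y_1})$, and $M_2=1$ otherwise.

\underline{\textit{Detector 2:}} It declares $0$ if and only if $M_1=\ell(\pi_2)$, $M_2=0$, and $y_2^n\in\mc T^n(P_{Y_2})$.

\medskip
Suitable labelings attain every point of the exponents region.

\begin{theorem}[Fixed Communication Alphabets]\label{thm:main}
Assume \eqref{eq:pos}, and let $h_1\in\{0,1\}$ and $\W_1,\W_2\ge2$. A nonnegative pair $(\theta_1,\theta_2)$ lies in $\mc E_0(\W_1,\W_2)$ if and only if
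\begin{equation}\label{eq:box}
\theta_1\le e_1(\pi_1),\qquad\theta_2\le e_2(\pi_2),
\end{equation}
and at least one of the following conditions holds:
\begin{enumerate}
\item[(A)] $\theta_1\le e_1(\pi_2)$ and $\theta_2\le e_2(\pi_1)$;
\item[(B)] every $\pi\in\mc P(\mc X)$ satisfies $\theta_1\le e_1(\pi)$ or $\theta_2\le e_2(\pi)$;
\item[(C)] $\W_1\ge3$.
\end{enumerate}
\end{theorem}
\begin{IEEEproof}
See Appendix~\ref{app:converse} for the converse and Appendix~\ref{app:ach} for achievability.
\end{IEEEproof}

\begin{remark}[Rectangular regions]
Under coherent detection, and under concurrent detection with $P_X=\bar P_X$, we have $\pi_1=\pi_2$, so (A) repeats \eqref{eq:box}. In these two cases, and whenever $\W_1\ge3$, the region is thus the rectangle \eqref{eq:box}. These are Propositions~3--5 of \cite{EWZ19}.
\end{remark}

\subsection{Concurrent Detection with a Single Bit}

Now let $h_1=1$, $P_X\ne\bar P_X$, and $\W_1=2$, so that $\pi_1=\bar P_X$ and $\pi_2=P_X$. In \cite{EWZ19} the region is parametrized by a real number $r$ and a map $b$ with $b(0)=0$ and $b(1)\in\{0,1\}$. They determine a partition $\Gamma_0,\Gamma_1$ of $\mc P(\mc X)$, in which $P_X\in\Gamma_{b(0)}$ and $\bar P_X\in\Gamma_{b(1)}$. If $b(1)=0$, every other pmf belongs to $\Gamma_1$. If $b(1)=1$, every other pmf $\pi$ is placed by the rule\footnote{In \cite{EWZ19} the sets are first introduced for types outside small neighborhoods of $P_X$ and $\bar P_X$, and these neighborhoods are encoded as $b(0)$ and $b(1)$. We use the limiting sets of pmfs, which include $P_X$ and $\bar P_X$, as does the converse in \cite[Appendix~B]{EWZ19}. The sets need not be closed, so we write infima.}
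\begin{equation}\label{eq:rule}
\pi\in\Gamma_1\quad\Longleftrightarrow\quad e_1(\pi)+r\ge e_2(\pi).
\end{equation}

\begin{corollary}[Theorem~6 of \cite{EWZ19}]\label{cor:onebit}
In this setting, for every $\W_2\ge2$, the region $\mc E_0(2,\W_2)$ consists of the nonnegative pairs that satisfy, for some $r$ and $b$,
\begin{equation}\label{eq:gamma}
\theta_1\le\inf_{\pi\in\Gamma_{b(1)}}e_1(\pi),\qquad\theta_2\le\inf_{\pi\in\Gamma_{b(0)}}e_2(\pi).
\end{equation}
\end{corollary}
\begin{IEEEproof}
If $b(1)=0$, then $\Gamma_0=\{\pi_1,\pi_2\}$, and \eqref{eq:gamma} is exactly \eqref{eq:box} together with (A). If $b(1)=1$, then \eqref{eq:gamma} implies \eqref{eq:box} and (B), because $\pi_1\in\Gamma_1$, $\pi_2\in\Gamma_0$, and the two sets cover $\mc P(\mc X)$.

Conversely, assume \eqref{eq:box} and (B), and take $b(1)=1$ and $r=\theta_2-\theta_1$. Rule \eqref{eq:rule} puts $\pi\notin\{\pi_1,\pi_2\}$ into $\Gamma_1$ exactly when $e_1(\pi)-\theta_1\ge e_2(\pi)-\theta_2$. By (B), the larger of these two differences is nonnegative. Together with \eqref{eq:box}, this gives $e_1\ge\theta_1$ on $\Gamma_1$ and $e_2\ge\theta_2$ on $\Gamma_0$, which is \eqref{eq:gamma}. Theorem~\ref{thm:main} completes the proof.
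\end{IEEEproof}

\begin{remark}[Strong converse and growing alphabets]
Appendix~\ref{app:converse} remains valid if its constant $c$ is replaced by $c_n=\min_i(1-\alpha_{i,n})/(\W_1\W_2)$, provided that $\log c_n=o(n)$. As in \cite{SP92}, the region is therefore unchanged if the Type-I errors are only required to stay bounded away from $1$. It is also unchanged if $\W_2$ grows subexponentially in $n$ and, in case (C), if $\W_1$ does so too.
\end{remark}

\section{Summary and Conclusion}\label{sec:conclusion}

We reproved the characterization in \cite{EWZ19} of the exponents region for two cooperating detectors with fixed communication alphabets, under the same assumptions. The blowing-up argument was replaced by Jensen's inequality, a finite subcover, and an induction, none of which depends on the number of terminals. The two parts (A) and (B) of the one-bit region reflect the fact that two cells of a binary partition are either equal or complementary.

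\appendices

\section{Converse to Theorem~\ref{thm:main}}\label{app:converse}

The conditions of the theorem define a closed set of pairs; in particular, (B) defines an intersection of closed sets, one for each $\pi$. It thus suffices to verify them for an achievable pair $(\theta_1,\theta_2)$. Fix functions satisfying \eqref{eq:def}, and consider only $n$ so large that $\alpha_{1,n},\alpha_{2,n}\le1/2$. Put $c\triangleq1/(2\W_1\W_2)$, and call the sets $\phi_{1,n}^{-1}(m_1)$ \emph{cells}.

The event $\hat{\mc H}_1=h_1$ is the union of the $\W_1$ product sets
\begin{equation}
\phi_{1,n}^{-1}(m_1)\times\{y_1^n\colon\psi_{1,n}(m_1,y_1^n)=h_1\},
\end{equation}
and the event $\hat{\mc H}_2=h_2$ is the union of the $\W_1\W_2$ product sets
\begin{equation}
\phi_{1,n}^{-1}(m_1)\times\{y_1^n\colon\phi_{2,n}(m_1,y_1^n)=m_2\}\times\{y_2^n\colon\psi_{2,n}(m_1,m_2,y_2^n)=h_2\}.
\end{equation}
For each $i$, choose one of Detector~$i$'s product sets that has probability at least $c$ under $\mc H=h_i$. Denote it by $\mc R_{i,n}$ and its cell by $\mc C_{i,n}$. Every factor of $\mc R_{i,n}$ then has probability at least $c$ under $\mc H=h_i$, and $\beta_{i,n}\ge Q_i^{\otimes n}(\mc R_{i,n})$.

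We claim that, for each $i$ and each $\pi\in\mc P(\mc X)$,
\begin{equation}\label{eq:claim}
\pi^{\otimes n}(\mc C_{i,n})\ge c\ \text{ for infinitely many }n\quad\Longrightarrow\quad\theta_i\le e_i(\pi).
\end{equation}
Let $S$ attain the minimum that defines $e_i(\pi)$, and let $d>e_i(\pi)$. The $X$-marginal of $S$ is $\pi$, and its other marginals are those of hypothesis $h_i$. For the blocklengths in \eqref{eq:claim}, each of the at most three factors of $\mc R_{i,n}$ therefore has probability at least $c$ under the corresponding marginal of $S^{\otimes n}$. Lemma~\ref{lem:product} with $Q=Q_i$ gives
\begin{equation}
\beta_{i,n}\ge e^{-nd}\,c^{3/p}
\end{equation}
for these $n$, where $p$ does not depend on $n$. By \eqref{eq:def}, $\theta_i\le d$. Letting $d\downarrow e_i(\pi)$ proves \eqref{eq:claim}.

Since $\pi_i^{\otimes n}(\mc C_{i,n})\ge c$, the claim yields \eqref{eq:box}. If $\W_1\ge3$, then (C) holds and we are done. If $\W_1=2$, there are two cases.
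\begin{itemize}
\item Suppose $\mc C_{1,n}=\mc C_{2,n}$ for infinitely many $n$. For these $n$ we have $\pi_2^{\otimes n}(\mc C_{1,n})\ge c$ and $\pi_1^{\otimes n}(\mc C_{2,n})\ge c$, so \eqref{eq:claim} yields (A).
\item Otherwise, $\mc C_{1,n}\cup\mc C_{2,n}=\mc X^n$ for all large $n$. For any given $\pi$, some $i$ then satisfies $\pi^{\otimes n}(\mc C_{i,n})\ge1/2\ge c$ for infinitely many $n$, so \eqref{eq:claim} yields (B).
\end{itemize}
This proves the converse.

\section{Proof of the Achievability Part of Theorem~\ref{thm:main}}\label{app:ach}

Let $(\theta_1,\theta_2)$ satisfy the conditions of the theorem. We use the scheme of Section~\ref{sec:scheme} with a labeling such that
\begin{equation}\label{eq:label}
\ell(\pi)=\ell(\pi_i)\quad\Longrightarrow\quad\theta_i\le e_i(\pi),\qquad i\in\{1,2\}.
\end{equation}
If (A) holds, give $\pi_1$ and $\pi_2$ the label $0$ and all other pmfs the label $1$. If (A) fails, then $\pi_1\ne\pi_2$ by \eqref{eq:box}, and we set $\ell(\pi_1)=1$ and $\ell(\pi_2)=0$. If now (C) holds, all other pmfs get the label $2$. If not, (B) holds, and each other $\pi$ gets the label $1$ when $\theta_1\le e_1(\pi)$ and the label $0$ otherwise. In every case \eqref{eq:label} is satisfied.

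\underline{\textit{Type-I errors:}} By Chebyshev's inequality, an i.i.d.\ sequence with pmf $\pi$ lies in $\mc T^n(\pi)$ with probability tending to $1$. If $\pi_1\ne\pi_2$, the sets $\mc T^n(\pi_1)$ and $\mc T^n(\pi_2)$ are disjoint for large $n$. Under $\mc H=h_i$, with probability tending to $1$, we thus have $\hat\pi=\pi_i$ and all of Detector~$i$'s checks succeed. Hence $\alpha_{i,n}\to0$.

\underline{\textit{Type-II errors:}} Suppose that Detector~2 declares $0$ on a triple of sequences with joint type $S$. The marginals of $S$ are then within $\mu_n$ of $\hat\pi$, $P_{Y_1}$, and $P_{Y_2}$, and $\theta_2\le e_2(\hat\pi)$ by \eqref{eq:label}. By altering each component of a triple drawn from $S$ with probability at most $\mu_n$, we obtain a pmf $S'$ that has exactly these three marginals and is within $3\mu_n$ of $S$. Since $Q_2$ is positive, $D(\cdot\|Q_2)$ is uniformly continuous. So there is a sequence $\xi_n\to0$, not depending on $S$, with
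\begin{equation}
D(S\|Q_2)\ \ge\ D(S'\|Q_2)-\xi_n\ \ge\ e_2(\hat\pi)-\xi_n\ \ge\ \theta_2-\xi_n.
\end{equation}
There are at most $(n+1)^{|\mc X||\mc Y_1||\mc Y_2|}$ joint types, and the sequences of type $S$ have total $Q_2^{\otimes n}$-probability at most $e^{-nD(S\|Q_2)}$ \cite[Chapter~2]{CK11}. Therefore
\begin{equation}
\beta_{2,n}\le(n+1)^{|\mc X||\mc Y_1||\mc Y_2|}\,e^{-n(\theta_2-\xi_n)}.
\end{equation}
For Detector~1, apply the same argument to the joint type of $(x^n,y_1^n)$, with $Q_1$ in place of $Q_2$ and with the marginals $\hat\pi$ and $\nu$. It gives $\beta_{1,n}\le e^{-n(\theta_1-o(1))}$. Thus \eqref{eq:def} holds, and $(\theta_1,\theta_2)$ is achievable.

\begin{thebibliography}{99}

\bibitem{AC86} R.~Ahlswede and I.~Csisz\'ar, ``Hypothesis testing with communication constraints,'' \emph{IEEE Trans. Inf. Theory}, vol.~32, no.~4, pp.~533--542, 1986.

\bibitem{H87} T.~S. Han, ``Hypothesis testing with multiterminal data compression,'' \emph{IEEE Trans. Inf. Theory}, vol.~33, no.~6, pp.~759--772, 1987.

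\bibitem{SP92} H.~M.~H. Shalaby and A.~Papamarcou, ``Multiterminal detection with zero-rate data compression,'' \emph{IEEE Trans. Inf. Theory}, vol.~38, no.~2, pp.~254--267, 1992.

\bibitem{W18} S.~Watanabe, ``Neyman--Pearson test for zero-rate multiterminal hypothesis testing,'' arXiv:1611.08175, 2016.

\bibitem{EWZ18} P.~Escamilla, M.~Wigger, and A.~Zaidi, ``Distributed hypothesis testing with concurrent detections,'' arXiv:1805.06212, 2018.

\bibitem{EZW18} P.~Escamilla, A.~Zaidi, and M.~Wigger, ``Distributed hypothesis testing with collaborative detection,'' arXiv:1810.03427, 2018.

\bibitem{EWZ19} P.~Escamilla, M.~Wigger, and A.~Zaidi, ``Distributed hypothesis testing: Cooperation and concurrent detection,'' arXiv:1907.07977, July 2019.

\bibitem{BSW26} A.~Bounhar, M.~Sarkiss, and M.~Wigger, ``Distributed detection under stringent resource constraints,'' arXiv:2601.07989, 2026.

\bibitem{AGK76} R.~Ahlswede, P.~G\'acs, and J.~K\"orner, ``Bounds on conditional probabilities with applications in multi-user communication,'' \emph{Z. Wahrscheinlichkeitstheorie verw. Gebiete}, vol.~34, pp.~157--177, 1976.

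\bibitem{M86} K.~Marton, ``A simple proof of the blowing-up lemma,'' \emph{IEEE Trans. Inf. Theory}, vol.~32, no.~3, pp.~445--446, 1986.

\bibitem{LHV18} J.~Liu, R.~van Handel, and S.~Verd\'u, ``Second-order converses via reverse hypercontractivity,'' arXiv:1812.10129, 2018.

\bibitem{MOS13} E.~Mossel, K.~Oleszkiewicz, and A.~Sen, ``On reverse hypercontractivity,'' \emph{Geom. Funct. Anal.}, vol.~23, no.~3, pp.~1062--1097, 2013.

\bibitem{SHCB24} S.~Sreekumar, C.~Hirche, H.-C. Cheng, and M.~Berta, ``Distributed quantum hypothesis testing under zero-rate communication constraints,'' arXiv:2410.08937, revised version.

\bibitem{LCCV17} J.~Liu, T.~A. Courtade, P.~Cuff, and S.~Verd\'u, ``Information-theoretic perspectives on Brascamp--Lieb inequality and its reverse,'' arXiv:1702.06260, 2017.

\bibitem{Y21} L.~Yu, ``Strong Brascamp--Lieb inequalities,'' arXiv:2102.06935, 2021.

\bibitem{KL17} P.~Keevash and E.~Long, ``Forbidden vector-valued intersections,'' arXiv:1706.03740, 2017.

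\bibitem{B82} C.~Borell, ``Positivity improving operators and hypercontractivity,'' \emph{Math. Z.}, vol.~180, pp.~225--234, 1982.

\bibitem{CK11} I.~Csisz\'ar and J.~K\"orner, \emph{Information Theory: Coding Theorems for Discrete Memoryless Systems}, 2nd~ed. Cambridge University Press, 2011.

\end{thebibliography}

\end{document}
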